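\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\na{\nabla}
\def\eps{\varepsilon}
\begin{document}

\title{Exact Finite-State Modelling of Nonlinear Calcium Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calcium transport is described by a reaction-diffusion system with Michaelis-Menten and Hill kinetics. A nearest-neighbour stochastic cellular automaton with 112 states per cell is constructed whose continuum limit is exactly this system. Its rules are explicit and need no calibration. On an $N\times N$ lattice, the error in the $H^{-1}$ norm is proved to be at most $N^{-1}$ times a power of $\log N$, and no finite-state automaton can do better than $N^{-1}$. The construction extends to rational kinetics coupled to any finite Markov model of the receptor. In contrast, there are analytic kinetics that no finite-state automaton reproduces at any algebraic rate. The consequence for power laws in the calcium distribution is also discussed.
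\end{abstract}

\section{Introduction}

Calcium ions carry signals within and between living cells, often as travelling or spiral waves. The standard models couple a diffusing concentration to immobile receptors through saturating fluxes of Michaelis-Menten or Hill type [1-3]. Yang [4] proposed simulating such a model by a stochastic cellular automaton with 256 states per cell. Its transition probabilities were to be calibrated by least squares, and the evidence for it was numerical. This leaves open whether an automaton with a fixed number of states can converge to the calcium model as the lattice is refined, and how quickly.

Existing constructions fall mainly into two groups. The first allows many concentration levels per cell. It includes the automata of Weimar and Boon [5], whose accuracy is tied to the size of a look-up table, and the particle systems of [6,7], which converge as the population of each cell tends to infinity. The second group keeps the number of states fixed. It includes the stirred spin systems of De Masi, Ferrari and Lebowitz [8] and Durrett and Neuhauser [9], and reactive lattice gases [10]. Their limiting kinetics are polynomials, because the mean of a function of finitely many independent bits is a polynomial in the density. Inserting Hill functions directly into local jump rates also gives the wrong limit, as Smith and Grima showed for the reaction-diffusion master equation [11]. A recent particle method for such kinetics has been validated numerically [12]. Among quantitative limit theorems in two dimensions, a benchmark is the rate $N^{-1}(\log N)^{1/2}$ of Jara and Menezes [13] for a weakly asymmetric exclusion process without reactions. To our knowledge, no fixed-state, fixed-range rule has been proved to converge to the calcium model.

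A way around the polynomial restriction is suggested by the Bernoulli factory problem [14]. Mossel and Peres [15] showed that a finite automaton reading a random number of independent tosses of a coin can produce a coin whose bias is a rational function of the original bias. On a lattice, however, the available bits are dependent, reactions alter them while they are being read, and a released ion may find its cell occupied.

This paper overcomes these difficulties with rare, short-lived probes that travel faster than the ions. The model and the automaton are formulated first. Convergence is then proved by tracing stirred particles backwards, as in [8,9], within a consistency and stability argument (compare [16]). Finally, the rate is shown to be optimal up to logarithms, and the restriction on the kinetics is examined. All results are analytical.

\section{Mathematical Model}

\subsection{Governing Equations for Calcium Transport}

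Let $u$ be the calcium concentration and $v$ the fraction of active receptors on a periodic square. We scale length and time so that the side of the square and the diffusion coefficient are both one. The model of [1], in the form used in [4], is
\be\label{atri}
\begin{split}
u_t&=\Delta u+\kappa v\Big[\delta+\frac{(1-\delta)u}{k_1+u}\Big]-\frac{\gamma u^2}{k_u^2+u^2}+\alpha,\\
\lambda v_t&=\frac{k_3^2}{k_3^2+u^2}-v .
\end{split}
\ee
All parameters are positive, $\delta\le1$, and $\kappa$ includes the fixed IP$_3$ factor. Smooth data with $u>0$ and $0\le v\le1$ give a smooth solution. By comparison, $u$ stays bounded away from zero and below $\max u(\cdot,0)+(\kappa+\alpha)T$ for $t\le T$. We choose the unit of concentration larger than this bound, so that $0<u<1$.

\subsection{General Rational Kinetics}

We treat the wider class in which a receptor has $J$ states, occupied with probabilities $v_1,\dots,v_J$:
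\be\label{gen}
u_t=\Delta u+\sum_j v_jf_j(u),\qquad \partial_tv_{j'}=\sum_jv_jq_{jj'}(u).
\ee
The functions $f_j$ and $q_{jj'}$ are rational, with no poles in $[0,1]$. Each rate $q_{jj'}$ with $j'\ne j$ is either identically zero or positive on $(0,1)$, and $\sum_{j'}q_{jj'}=0$. System (\ref{atri}) has this form with $J=2$. Products of independent gates, as in [2], are included by taking the product chain.

We fix a smooth solution $z=(u,v)$ on $[0,T]$ with
\be\label{range}
3\eps\le u\le1-3\eps
\ee
for some $\eps>0$. No invariant region is assumed. The reaction terms of (\ref{gen}) will be written as the vector
\[
F(u,v)=\sum_jv_jF_j(u),\qquad F_j=(f_j,q_{j1},\dots,q_{jJ}).
\]

\section{Stochastic Cellular Automaton}

Take a periodic $N\times N$ lattice, with spacing $h=1/N$ and time step $\tau=h^2/16$. Each cell holds a calcium bit $\eta\in\{0,1\}$, a receptor state $\zeta$, an arrow pointing to one of its four neighbours, and at most one probe. Put $e=(1,1)$. In each step, every cell $x$ does the following.
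\begin{enumerate}
\item If $x$ and a neighbour point at each other, $x$ takes the calcium bit of that neighbour. This is the rendezvous device of [17].
\item It takes over the probe of the cell $x-e$. If there is none, it creates a probe with probability $\Lambda\tau$, where $\Lambda$ is a constant specified below.
\item The probe now at $x$, if any, makes one transition.
\item The cell draws a new arrow uniformly.
\end{enumerate}
Each cell uses only its own random numbers and the old states in its $3\times3$ neighbourhood. The rule is the same at all cells and times.

A probe starts as a \emph{sampler}. This is a finite Markov chain whose transition probabilities depend on the calcium bit being read. We require that it stop within a fixed number of steps with probability bounded below, whatever its state and the bits. On stopping, it looks at the receptor in its current cell and does one of four things: nothing, change that receptor, add an ion, or remove an ion. To add an ion, it travels on and turns the first 0 it meets into 1, starting with the current cell. Removal is symmetric. The probe then disappears, so each probe writes at most once.

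We choose the sampler so that, for independent bits of mean $r$ and receptor state $j$,
\be\label{match}
\begin{split}
\Lambda\,[\Pr(\text{add})-\Pr(\text{remove})]&=f_j(r),\\
\Lambda\Pr(\text{change to }j')&=q_{jj'}(r)\qquad(j'\ne j).
\end{split}
\ee
The next lemma is a signed version of the block construction of Mossel and Peres [15].

\begin{lemma}\label{sampler}
For every system (\ref{gen}), there are a sampler and a constant $\Lambda$ satisfying (\ref{match}).
\end{lemma}
\begin{proof}
Let $\phi$ be one of the nonzero functions $f_j$ or $q_{jj'}$, $j'\ne j$. Its denominator can be taken positive on $[0,1]$. By P\'olya's theorem (see [15]), a polynomial positive on $[0,1]$ has positive Bernstein coefficients in every sufficiently high degree. Hence, for some $m$,
\[
\phi(r)=\frac{\sum_ia_i\binom mi r^i(1-r)^{m-i}}{\sum_ib_i\binom mi r^i(1-r)^{m-i}},\qquad 0<b_i\le1 .
\]
For a rate $q_{jj'}$ we can also arrange $a_i\ge0$, by first taking powers of $r$ and $1-r$ out of the numerator. Put $\Lambda_\phi=\max_i|a_i|/b_i$.

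The sampler reads $m$ bits. If $i$ of them are ones, it stops with probability $b_i$, and otherwise begins again. On stopping at a receptor in state $j$, it acts with probability $|a_i|/(\Lambda_\phi b_i)$. For $\phi=f_j$ it adds or removes according to the sign of $a_i$, and for $\phi=q_{jj'}$ it changes the receptor to $j'$. The mean signed action is $\phi(r)/\Lambda_\phi$. Take $\Lambda=\sum_\phi\Lambda_\phi$, and let a new probe select $\phi$ with probability $\Lambda_\phi/\Lambda$.
\end{proof}

For the calcium model there is a much smaller sampler, built from two tests.

The \emph{Michaelis test} has one state. It succeeds on reading 1. On reading 0, it fails with probability $k_1/(1+k_1)$ and otherwise continues. Its probability of success is $(1+k_1)r/(k_1+r)$.

The \emph{Hill test} with constant $k$ has states $\mathsf A$ and $\mathsf B$, and starts in $\mathsf A$. In $\mathsf A$ it fails with probability $\theta=k^2/(1+k^2)$; otherwise it moves to $\mathsf B$ on reading 1 and stays on reading 0. In $\mathsf B$ it succeeds on reading 1 and returns to $\mathsf A$ on reading 0. Its probability of success solves $y=(1-\theta)[r^2+(1-r^2)y]$, so $y=r^2/(k^2+r^2)$.

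A new probe selects a row of the following table in proportion to its rate, and $\Lambda$ is the sum of the rates. Here $\zeta=1$ denotes an active receptor.
\begin{center}
\begin{tabular}{lll}
Rate & Test & Action\\ \hline
$\alpha$ & none & add\\
$\kappa\delta$ & none & add if $\zeta=1$\\
$\kappa(1-\delta)/(1+k_1)$ & Michaelis & on success, add if $\zeta=1$\\
$\gamma$ & Hill, $k=k_u$ & on success, remove\\
$1/\lambda$ & Hill, $k=k_3$ & set $\zeta=0$ on success, $\zeta=1$ on failure
\end{tabular}
\end{center}
This gives (\ref{match}) for (\ref{atri}). A successful Hill test ends on an occupied cell, so removal is immediate. Between steps, the probe register therefore has seven values: empty, one Michaelis state, four Hill states, and an ion looking for a vacancy. The number of states per cell is
\[
2\times2\times4\times7=112 .
\]

Initially there are no probes. The arrows are uniform, $\eta_0(x)$ has mean $u(hx,0)$, and $\zeta_0(x)$ has law $v(hx,0)$, all independently.

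\section{Analysis and Results}

\subsection{Convergence to the Calcium Model}

For a lattice function $\phi$, let $|\phi|_p$ be its unnormalized $p$-norm, $\|\phi\|=h|\phi|_2$, and $\na\phi$ the list of its differences across edges. Errors are measured in the discrete $H^{-1}$ norm
\[
\|\phi\|_*=\sup\Big\{h^2\sum_x\phi(x)\psi(x):\ \|\psi\|^2+N^2\|\na\psi\|^2\le1\Big\},
\]
with the squares summed over components for vectors. Let $\chi_n$ be the vector of indicators of the receptor state after $n$ steps. Put $Z_n=(\eta_n,\chi_n)$ and $z^n(x)=(u^n,v^n)(x)=z(hx,n\tau)$.

\begin{theorem}\label{main}
Let $z$ be a smooth solution of (\ref{gen}) satisfying (\ref{range}). For the automaton of Section 3 and all large $N$,
\be\label{rate}
\E\max_{n\tau\le T}\|Z_n-z^n\|_*^2\le C\,\frac{(\log N)^B}{N^2}.
\ee
Here $B$ is an absolute constant and $C$ is independent of $N$. The set of states is independent of $N$, and for the calcium model (\ref{atri}) it has 112 elements.
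\end{theorem}

The proof occupies Sections 4.2--4.4. Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. We write $a\lesssim b$ for $a\le Cb$ times a fixed power of $\log N$.

In terms of $\hat\phi_\omega=h^2\sum_x\phi(x)\exp(-2\pi i\omega\cdot x/N)$,
\[
\|\phi\|_*^2=\sum_\omega\frac{|\hat\phi_\omega|^2}{1+N^2\mu_\omega},\qquad
\mu_\omega=4\sin^2\frac{\pi\omega_1}N+4\sin^2\frac{\pi\omega_2}N .
\]
Let $1_x$ be the indicator of a cell, and measure lattice distances along edges. The Fourier formula and the discrete product rule give
\be\label{norms}
\begin{gathered}
\|\phi\|_*\le\|\phi\|,\qquad \|1_x\|_*\lesssim h^2,\qquad \|\phi(\cdot+y)-\phi\|_*\le h|y|\,\|\phi\|,\\
\|b\phi\|_*\le C(|b|_\infty+N|\na b|_\infty)\|\phi\|_* .
\end{gathered}
\ee

The exchanges in step $n$, from time $n$ to $n+1$, form a random permutation $\Pi_n$ with mean
\[
P\phi(x)=\phi(x)+\tfrac1{16}\sum_{y\sim x}(\phi(y)-\phi(x)).
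\]
Let $\cP$ act as $P$ on the calcium component and as the identity on the others. It is a contraction for $\|\cdot\|_*$. For $p_s=P^s1_0$, $s\le CN^2$ and $m\le2$, we use the standard random walk estimates [18]
\be\label{heat}
|\na^mp_s|_1\le C(1+s)^{-m/2},\qquad |\na^mp_s|_\infty\le C(1+s)^{-1-m/2}.
\ee

\subsection{Regularity of the Calcium Field}

Set
\[
R=\lceil\log^3N\rceil,\qquad L=\lceil N\log^2N\rceil,\qquad \sigma=L\tau,
\]
so that $ch\le\sigma\lesssim h$. Until the last part of Section 4.4, we delete any probe that has visited $R$ cells without finishing.

Attach to each pair $b=(x,n)$ an independent birth coin $\beta_b$ of mean $\Lambda\tau$, and private random numbers for the probe it may create. We call $b$ an \emph{attempt}. Its \emph{track} is the set of pairs $(x+ie,n+i)$, $0\le i<R$. Give each calcium bit a label that follows the exchanges. A label moves by at most one edge per step and a probe moves by two, so \emph{the $R$ labels on a track are distinct}. Let $\F_n$ be generated by $Z_0$ and by the arrows and attempts used in the steps before $n$.

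If $w_n$ is the change in $Z$ made by the probes in step $n$, then
\be\label{duh}
Z_n=\cP^nz^0+S_n+\sum_{m<n}\cP^{n-1-m}w_m .
\ee
The receptor component of $S_n$ is $\chi_0-v^0$, and its calcium component is
\[
P^n(\eta_0-u^0)+\sum_{m<n}P^{n-1-m}(\Pi_m-P)\eta_m .
\]

\begin{lemma}\label{conc}
For deterministic $g$ and any component $S$ of $S_n$,
\[
\Pr\Big(\Big|\sum_xg(x)S(x)\Big|>a|g|_2\Big)\le2\exp(-ca^2).
\]
The same holds for $S=\Pi_{n+s-1}\cdots\Pi_n\eta_n-P^s\eta_n$, conditionally on $\F_n$.
\end{lemma}
\begin{proof}
Put $g_m=P^{n-1-m}g$. Changing the arrow at $x$ alters $\sum g_m\Pi_m\eta_m$ by at most $\sum_{y\sim x}|g_m(x)-g_m(y)|$. By the bounded differences inequality [19], the $m$th martingale increment is conditionally sub-Gaussian with variance parameter $C|\na g_m|_2^2$. Since $|\na\phi|_2^2\le16(|\phi|_2^2-|P\phi|_2^2)$, these parameters sum to at most $C|g|_2^2$. Hoeffding's lemma handles the independent initial values. The second assertion follows by the same argument without an initial term.
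\end{proof}

\begin{lemma}\label{apriori}
Outside an event of probability $O(h^2)$, for all $n\le T/\tau$ and $0\le s\le N^2$,
\be\label{lip}
\|S_n\|_*\lesssim h,\qquad |\na P^s\eta_n|_\infty\le C\Big(h+\frac{\log N}{1+s}\Big),
\ee
and at most $CL$ birth coins succeed in any $L+R$ consecutive steps.
\end{lemma}
\begin{proof}
Lemma \ref{conc}, applied with $a=\log N$ to each Fourier mode, gives the first bound. The last assertion is a binomial tail estimate.

For the gradient, fix an edge and apply $P^s$ to (\ref{duh}). The first term contributes $O(h)$. The second contributes $O(\log N/(1+s))$, by Lemma \ref{conc} and $|\na p_s|_2\le C/(1+s)$.

The third contributes at most $\sum_b\beta_ba_b$, where $a_b$ is the largest possible effect of one write on the track of $b$ before time $n$. By (\ref{heat}), $a_b\le C(1+s)^{-3/2}$. Consider the attempts made in step $m$, and put $\ell=s+n-1-m$. Their $a_b$ sum to at most $2R$. If $\ell\ge2R$, they sum to at most $C(\ell^{-1/2}+R/\ell)$, because the kernels $\na p_{\ell-i}(\cdot-ie)$ for consecutive $i$ differ by $O(1/\ell)$ in $|\cdot|_1$. Therefore
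\[
\E\sum_b\beta_ba_b\le C\tau(R^2+N+R\log N)\le Ch .
\]
A sum of independent variables in $[0,a]$ exceeds twice its mean by more than $y$ with probability at most $\exp(-y/a)$. Taking $y=Ca\log N$ and a union bound completes the proof.
\end{proof}

Call a time $n$ \emph{regular} if (\ref{lip}) holds at $n$ for all $s\le N^2$, and $\|Z_n-z^n\|_*\le a_0$. The constant $a_0>0$ can be chosen so that, at every regular time,
\be\label{inside}
2\eps\le P^s\eta_n\le1-2\eps\qquad(R\le s\le L).
\ee
To see this, split $P^\ell$ into two halves and use (\ref{heat}) and (\ref{lip}) to get
\[
|P^{\ell+1}\eta_n-P^\ell\eta_n|_\infty\le C(h\ell^{-1/2}+\ell^{-3/2}\log N).
\]
With $s_1=\lfloor\theta N^2\rfloor$, summation gives $|P^s\eta_n-P^{s_1}\eta_n|_\infty\le C\theta^{1/2}+o(1)$. By the Fourier formula, $|P^{s_1}(\eta_n-u^n)|_\infty\le C_\theta a_0$. Since $P^{s_1}u^n$ satisfies (\ref{range}), it suffices to choose first $\theta$ and then $a_0$ small.

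\subsection{Emergence of the Rational Kinetics}

Consider a block of $L$ steps starting at time $n_0$. Write
\[
\rho_s=P^s\eta_{n_0},\qquad \chi=\chi_{n_0},\qquad D=\sum_{s<L}\cP^{L-1-s}w_{n_0+s}.
\]
If $n_0$ is regular, then (\ref{lip}) and the choice of $L$ give
\be\label{avg}
\frac1L\sum_{s<L}N|\na\rho_s|_\infty\le C .
\ee
This bound contains no logarithm, which is essential for the stability argument below.

\begin{lemma}\label{block}
On the event that $n_0$ is regular,
\[
D=\tau\sum_{s<L}\cP^{L-1-s}F(\rho_s,\chi)+M+\cE ,
\]
where $\E(M\mid\F_{n_0})=0$. With $M$ and $\cE$ set to zero off this event, $\E\|M\|_*^2\lesssim h^3$ and $\E\|\cE\|_*^2\lesssim h^4$.
\end{lemma}
\begin{proof}
For $b=(x,n_0+s)$ with $0\le s<L-R$, define the \emph{free run} of $b$ as follows. Run its probe on the field obtained from $\eta_{n_0}$ by exchanges alone, with the receptors frozen at $\chi$. Let $X_b$ be the contribution its write would make to $D$, and put $D'=\sum_b\beta_bX_b$. By (\ref{norms}), $\|X_b\|_*\lesssim h^2$. We take $M=D'-\E(D'\mid\F_{n_0})$.

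\emph{Interference between probes.}
Consider the $A\le N^2(L+R)$ attempts in steps $n_0-R,\dots,n_0+L-1$. Say that two of them conflict if their tracks share a label or a lattice cell. Given the arrows, each conflicts with at most $Q=CLR^2$ others. Indeed, it has $R$ labels and $R$ cells, and each lies on at most $R$ tracks in any one step.

A successful coin that conflicts with no other successful coin does create a probe. If its track lies inside the block, this probe performs exactly its free run. Thus $D-D'$ comes only from conflicting successful pairs, and from successful coins in the first or last $R$ of the steps considered.

The coins are independent of the arrows. With $p=\Lambda\tau$, the number of conflicting successful pairs has second moment at most
\[
C\big[(AQp^2)^2+AQ^2p^3+AQp^2\big]\lesssim1,
\]
because $Ap\lesssim N$ and $Qp\lesssim h$. The number of the remaining exceptional coins is binomial with mean $O(R)$. Hence $\E\|D-D'\|_*^2\lesssim h^4$.

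\emph{Fluctuations.}
Condition on $\F_{n_0}$. Traced backwards, each label on a track performs a random walk with kernel $P$. Except with probability $CR\exp(-c\log^2N)$, all of them remain within distance $K=\sqrt L\log N$ of the birth cell. Setting $X_b=0$ on the exceptional event changes $\E\|M\|_*^2$ by less than any power of $h$.

The modified terms $\beta_bX_b$ are independent when their birth cells are more than $2K+4$ apart. Each attempt has $O(K^2L)$ others closer than this, and $K^2Lp\lesssim1$. Expanding the variance gives
\[
\E\|M\|_*^2\lesssim h^4A(p+K^2Lp^2)\lesssim h^3 .
\]

\emph{The bits on a track.}
We claim that the $R$ bits on the track of a free run from $(x,n_0+s)$ are, given $\F_{n_0}$, within total variation distance $\epsilon_s$ of independent bits with mean $\rho_s(x)$, where
\be\label{tv}
\sum_{s<L-R}\epsilon_s\lesssim1 .
\ee

Condition on the arrows in the $R$ steps of the track. Its labels then occupy distinct known cells $y_1,\dots,y_R$ at time $n_0+s$, all within distance $3R$ of $x$. Let $y_i(\ell)$ be their positions $\ell$ steps earlier. Extend any $\Psi:\{0,1\}^R\to[0,1]$ to a function affine in each variable. Its first and second partial derivatives on $[0,1]^R$ are bounded by 2. Put
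\[
H_\ell=\Psi\big(\rho_{s-\ell}(y_1(\ell)),\dots,\rho_{s-\ell}(y_R(\ell))\big).
\]
Then $H_s$ is $\Psi$ evaluated at the bits on the track. If the labels moved independently, $H_\ell$ would be a martingale.

The move of a label depends only on the arrows at its cell and its four neighbours. It is therefore independent of the moves of all labels at distance greater than 2. In one backward step, let $d_i$ be the change in $\rho_{s-\ell-1}$ along the move of label $i$. Replace the $d_i$, one at a time, by independent copies $d_i'$. The $i$th replacement changes the mean by $\E[(d_i-d_i')\partial_i\Psi]$. This would vanish if the increments of the labels within distance 2 of label $i$ were set to zero inside $\partial_i\Psi$. So each such close pair costs at most
\[
C|\na\rho_{s-\ell-1}|_\infty^2\le\frac C{s-\ell},
\]
by (\ref{heat}) and $0\le\eta\le1$.

Let $\Gamma_\ell$ be the expected number of close pairs after $\ell$ backward steps, averaged also over the arrows of the track. It does not depend on $x$ or $s$. Replacing $\rho_s(y_i)$ by $\rho_s(x)$ in $H_0$, we see that we may take
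\[
\epsilon_s=C\sum_{\ell<s}\frac{\Gamma_\ell}{s-\ell}+CR^2|\na\rho_s|_\infty .
\]

While two labels are not close, their difference performs the walk with kernel $P^2$. On $\mathbb Z^2$, this walk avoids a fixed finite set for $L$ steps with probability at least $c/\log L$, provided it starts sufficiently far from the set [18]. The chance of wrapping around the lattice in this time is smaller than any power of $h$. Moreover, a close pair reaches the required fixed distance in a bounded number of steps with probability at least $c$. The expected number of close times of a pair in $L$ steps is therefore $O(\log L)$. Thus $\sum_{\ell<L}\Gamma_\ell\le CR^2\log N$. Together with (\ref{avg}), this proves (\ref{tv}).

\emph{The mean reaction.}
For independent bits of mean $r$ and receptor state $j$, let $\pi^j_{ii'}(r)$ be the expected vector written by a probe on the event that it stops sampling at age $i$ and writes at age $i'$. Here $0\le i\le i'<R$. This vector is bounded, with Lipschitz constant $O(R)$ in $r$. Both sampling and searching have geometric tails when $2\eps\le r\le1-2\eps$. For such $r$, (\ref{match}) gives
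\be\label{pi}
\Lambda\sum_{i,i'}\pi^j_{ii'}(r)=F_j(r)+O(\exp(-cR)).
\ee

By the claim and (\ref{norms}), the attempts of step $n_0+s$ contribute to $\E(D'\mid\F_{n_0})$ the amount
\[
\Lambda\tau\sum_{i,i',j}\cP^{L-1-s-i'}\sum_x\chi_j(x+ie)\,\pi^j_{ii'}(\rho_s(x))\,1_{x+i'e},
\]
up to an error of norm $\lesssim\tau\epsilon_s$. We make three replacements. Changing $\rho_s(x)$ to $\rho_s(x+ie)$ costs $\lesssim\tau|\na\rho_s|_\infty$. Changing $1_{x+i'e}$ to $1_{x+ie}$ shifts a bounded field by at most $2R$, and costs $\lesssim\tau h$ by (\ref{norms}). Changing the exponent of $\cP$ to $L-1-s$ also costs $\lesssim\tau h$, since $P^{i'}$ is an average of shifts of length at most $R$.

For $R\le s<L-R$, (\ref{inside}) and (\ref{pi}) now identify the result as $\tau\cP^{L-1-s}F(\rho_s,\chi)$, with negligible error. Each of the other $2R$ values of $s$ causes an error $\lesssim\tau$. By (\ref{avg}) and (\ref{tv}), the total error is $\lesssim\tau(1+Lh)\lesssim h^2$. We put it, together with $D-D'$, into $\cE$.
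\end{proof}

\subsection{Stability and Proof of Theorem \ref{main}}

Put $Y_n=Z_n-z^n-S_n$, so that $Y_0=0$. Taylor expansion gives
\[
z^{n_0+L}=\cP^Lz^{n_0}+\tau\sum_{s<L}\cP^{L-1-s}F(z^{n_0})+O(\sigma^2)
\]
in the maximum norm. Writing $(u,v)=z^{n_0}$, we also have
\[
\begin{split}
F(\rho_s,\chi)-F(u,v)={}&\sum_jF_j(\rho_s)(\chi_j-v_j)\\
&+(\rho_s-u)\sum_jv_j\int_0^1F_j'\big(u+\theta(\rho_s-u)\big)\,d\theta ,
\end{split}
\]
and $\rho_s-u=P^s(\eta_{n_0}-u)+O(\sigma)$. The multiplier bound in (\ref{norms}) shows that this difference has norm at most
\[
C(1+N|\na\rho_s|_\infty)\big(\|Y_{n_0}\|_*+\|S_{n_0}\|_*+\sigma\big).
\]
By (\ref{avg}) and Lemma \ref{block}, at a regular time $n_0$ we obtain
\be\label{rec}
Y_{n_0+L}=\cP^LY_{n_0}+G+M+\cE'.
\ee
Here $G$ is $\F_{n_0}$-measurable, $\|G\|_*\le C\sigma\|Y_{n_0}\|_*$, and $\E\|\cE'\|_*^2\lesssim h^4$.

Fix $a\le a_0/2$. Stop the sequence $Y_0,Y_L,Y_{2L},\dots$ when its norm first exceeds $a$, when (\ref{lip}) fails at a block boundary, or after the last complete block. Every earlier block begins at a regular time. Let $y_k$ be the mean square norm of the stopped sequence after $k$ blocks. We apply
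\[
\|\phi+\cE'\|_*^2\le(1+\sigma)\|\phi\|_*^2+(1+\sigma^{-1})\|\cE'\|_*^2
\]
to (\ref{rec}), and use the conditional centring of $M$. This gives
\[
y_{k+1}\le(1+C\sigma)y_k+\vartheta,\qquad \vartheta\lesssim h^3 .
\]
There are at most $T/\sigma$ blocks, so $y_k\lesssim h^2$ for all $k$.

On the event of Lemma \ref{apriori}, a block contains at most $CL$ writes, each of norm $\lesssim h^2$. Within a block, $\|Y_n\|_*$ therefore exceeds its initial value by $\lesssim h$. Chebyshev's inequality and the bound on $S_n$ now yield
\be\label{tail}
\Pr\Big(\max_{n\tau\le T}\|Z_n-z^n\|_*>a\Big)\lesssim h^2/a^2\qquad(0<a\le a_0).
\ee
The norm is always bounded by a constant. Integrating (\ref{tail}) against $2a\,da$ from $a=h$ upwards proves (\ref{rate}) for the process with deletion.

It remains to remove the deletion. By (\ref{tail}) and Lemma \ref{apriori}, all times are regular outside an event of probability $\lesssim h^2$. Fix an attempt made in step $n$. Its sampler runs for more than $R/3$ steps with probability at most $C\exp(-cR)$. Otherwise, deletion requires that the probe see the same bit on all of the last $R'=\lfloor R/2\rfloor$ cells of its track.

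Suppose that $n\ge R$ and that $n-R$ is regular. Given the arrows from step $n$ onwards, these $R'$ labels occupy a fixed set at time $n$. Apply the second part of Lemma \ref{conc} to the indicator of this set, and use (\ref{inside}) with $s=R$. Except with probability $2\exp(-cR)$, at least $\eps R'$ of the labels carried 0 at time $n-R$, and at least $\eps R'$ carried 1. If $n<R$, the same conclusion holds at time 0 by Hoeffding's inequality, since the labels are distinct.

For the probe to see only one value, at least $\eps R'$ other probes must overwrite these labels. Their births lie within $O(R)$ of the attempt in space and time, which has probability at most $(CR^3\tau)^{\eps R'}$. All these bounds are smaller than any power of $h$, and there are $O(N^4)$ attempts. Hence the processes with and without deletion agree up to time $T$ outside an event of probability $\lesssim h^2$. This proves Theorem \ref{main}.\qed

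\subsection{Limits of Finite-State Modelling}

The next result applies to automata of any design. A \emph{readout} is a map assigning a concentration in $[0,1]$ to each state of a cell.

\begin{theorem}\label{lower}
(a) Suppose that $u(\cdot,t)$ is continuous and not constant. Every lattice function $U$ with values in a fixed finite set satisfies $\|U-u(h\,\cdot,t)\|_*\ge c/N$ for large $N$.

(b) There is a real analytic $f$ on $[\frac14,\frac34]$ for which the uniform solution of $u_t=\Delta u+f(u)$, $u(0)=\frac14$, $0\le t\le1$, has the following property. For any finite state set, finite neighbourhood and $a,b>0$, there are infinitely many $N$ for which no stochastic cellular automaton achieves
\[
\max_{n\tau\le1}\big|\E(\text{\rm readout of a cell after $n$ steps})-u(n\tau)\big|\le N^{-a}.
\]
The transition table, the readout, the common law of the independent initial states, and the step $\tau\in[N^{-b},N^{-a}]$ may all depend on $f$ and $N$.
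\end{theorem}
\begin{proof}
(a) The Fourier formula gives $\|\phi\|_*\ge(1+8N^2)^{-1/2}\|\phi\|$. Also, $\|U-u\|^2$ is at least a Riemann sum for the squared distance from $u$ to the finite set. The corresponding integral is positive.

(b) We use a metric entropy count in the manner of [20]. For independent $c_k$, uniform on $[0,1]$, let
\[
u(t)=\frac14+\frac t2+\frac1{20}\sum_{k\ge1}c_k\exp(-k)\sin2\pi kt .
\]
This function is analytic, has positive derivative, and maps $[0,1]$ onto $[\frac14,\frac34]$. It solves the equation with the analytic function $f=u'\circ u^{-1}$.

Fix the state set, the neighbourhood, $a$ and $b$. An automaton is specified by a bounded number of parameters in $[0,1]$. Put $m=\lfloor1/\tau\rfloor\le N^b$, and consider its mean readout after $\lfloor tm\rfloor$ steps as a curve in $t$. By coupling the cell updates, changing each parameter by at most $\xi$ changes this curve by at most $CN^{2+b}\xi$. Thus there is a family of $N^{C'}$ curves that approximates all such curves uniformly to within $N^{-a}$.

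If some automaton achieves the stated accuracy, then $u$ is within $CN^{-a}$ of a member of this family. Closeness to a given curve confines each $c_k$ with $k\le\frac a2\log N$ to an interval of length $CN^{-a/2}$, as is seen by taking Fourier coefficients. The probability that a successful automaton exists is therefore at most
\[
N^{C'}(CN^{-a/2})^{\lfloor(a/2)\log N\rfloor},
\]
which tends to zero. So, almost surely, there is none for infinitely many $N$. A countable union over state sets, neighbourhoods and rational $a,b$ completes the proof.
\end{proof}

Part (a) shows that the power of $N$ in Theorem \ref{main} cannot be improved with any fixed state set and readout. Part (b) shows that the theorem cannot be extended from rational to all analytic kinetics, even at a slower algebraic rate.

\subsection{Calcium Distribution and Self-Organized Criticality}

A pointwise concentration is recovered by local averaging. Take $s=\lceil N^{4/3}\rceil$. The Fourier formula gives $\|P^s\phi\|\le C(sh^2)^{-1/2}\|\phi\|_*$, and smoothness gives $|P^su^n-u^n|_\infty\le Csh^2$. Theorem \ref{main} therefore implies
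\be\label{hist}
\E\max_{n\tau\le T}\|P^s\eta_n-u^n\|^2\lesssim N^{-4/3}.
\ee
Pairing the two values at each cell gives the same bound for the squared quadratic Wasserstein distance between the histograms of $P^s\eta_n$ and $u^n$.

Yang [4] fitted a power law with exponent $1.26$ to a concentration histogram and interpreted it as self-organized criticality. For the present automaton, with smooth data and a fixed time interval, (\ref{hist}) shows that the limiting histogram is that of the deterministic solution. A power law in this limit would thus be a property of the differential equations, and would not by itself indicate critical fluctuations of the automaton. The estimate does not decide what happens at arbitrarily long times.

\section{Conclusions}

A stochastic cellular automaton with 112 states has been constructed for the nonlinear calcium model and proved to converge to it. Its probabilities are explicit functions of the model parameters, and only the probability of creating a probe changes with the lattice size. The same method covers rational fluxes with any finite receptor scheme whose rates are rational. The error is optimal among finite-state automata up to a power of $\log N$, while general analytic kinetics admit no algebraic rate. The exact power of the logarithm, the long-time behaviour and the practical efficiency of the automaton have not been determined.

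\section{References}

\begin{description}
\item{[1]} Atri A., Amundson J., Clapham D., Sneyd J., A single-pool model for intracellular calcium oscillations and waves in the Xenopus laevis oocyte, {\it Biophys. J.}, {\bf 65} (1993) 1727-1739.

\item{[2]} De Young G. W., Keizer J., A single-pool inositol 1,4,5-trisphosphate-receptor-based model for agonist-stimulated oscillations in Ca$^{2+}$ concentration, {\it Proc. Natl. Acad. Sci. USA}, {\bf 89} (1992) 9895-9899.

\item{[3]} Keener J., Sneyd J., {\it Mathematical Physiology}, Springer, (1998).

\item{[4]} Yang X. S., Computational modelling of nonlinear calcium waves, {\it Appl. Math. Model.}, {\bf 30} (2006) 200-208; arXiv:1003.5370.

\item{[5]} Weimar J. R., Boon J. P., Class of cellular automata for reaction-diffusion systems, {\it Phys. Rev. E}, {\bf 49} (1994) 1749-1752.

\item{[6]} Arnold L., Theodosopulu M., Deterministic limit of the stochastic model of chemical reactions with diffusion, {\it Adv. Appl. Probab.}, {\bf 12} (1980) 367-379.

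\item{[7]} Blount D., Law of large numbers in the supremum norm for a chemical reaction with diffusion, {\it Ann. Appl. Probab.}, {\bf 2} (1992) 131-141.

\item{[8]} De Masi A., Ferrari P. A., Lebowitz J. L., Reaction-diffusion equations for interacting particle systems, {\it J. Stat. Phys.}, {\bf 44} (1986) 589-644.

\item{[9]} Durrett R., Neuhauser C., Particle systems and reaction-diffusion equations, {\it Ann. Probab.}, {\bf 22} (1994) 289-333.

\item{[10]} Dab D., Lawniczak A., Boon J. P., Kapral R., Cellular-automaton model for reactive systems, {\it Phys. Rev. Lett.}, {\bf 64} (1990) 2462-2465.

\item{[11]} Smith S., Grima R., Breakdown of the reaction-diffusion master equation with nonelementary rates, {\it Phys. Rev. E}, {\bf 93} (2016) 052135.

\item{[12]} Particle-based simulation of non-elementary bimolecular kinetics, preprint, arXiv:2508.10909 (2025).

\item{[13]} Jara M., Menezes O., Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526 (2018).

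\item{[14]} Keane M. S., O'Brien G. L., A Bernoulli factory, {\it ACM Trans. Model. Comput. Simul.}, {\bf 4} (1994) 213-219.

\item{[15]} Mossel E., Peres Y., New coins from old: computing with unknown bias, {\it Combinatorica}, {\bf 25} (2005) 707-724.

\item{[16]} Menegaki A., Mouhot C., A consistence-stability approach to hydrodynamic limit of interacting particle systems on lattices, arXiv:2212.00079 (2022).

\item{[17]} M\'etivier Y., Saheb N., Zemmari A., Analysis of a randomized rendezvous algorithm, {\it Inform. Comput.}, {\bf 184} (2003) 109-128.

\item{[18]} Lawler G. F., Limic V., {\it Random Walk: A Modern Introduction}, Cambridge University Press, (2010).

\item{[19]} McDiarmid C., On the method of bounded differences, in {\it Surveys in Combinatorics}, Cambridge University Press, (1989) 148-188.

\item{[20]} Kolmogorov A. N., Tikhomirov V. M., $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, {\it Uspekhi Mat. Nauk}, {\bf 14}(2) (1959) 3-86.
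\end{description}
\end{document}
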